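\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym,fullpage}

\def\dimo{\noindent\mbox{\sc proof: }}
\def\eproof{\hspace*{\fill}$\Box$\vspace{10pt}}
\newtheorem{defin}{\bf Definition}[section]
\newtheorem{theo}[defin]{Theorem}
\newtheorem{lem}[defin]{Lemma}
\newtheorem{corol}[defin]{Corollary}
\newtheorem{prop}[defin]{Proposition}
\newtheorem{oss}[defin]{Remark}
\newtheorem{ex}[defin]{Example}
\newcommand{\cP}{{\cal P}}
\newcommand{\cD}{{\cal D}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\tp}{top}

\title{The structure of strategy-proof random\\ social choice functions with indifference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1977 Gibbard determined the strategy-proof random social choice functions for voters who report strict orders. We treat voters who may be indifferent, for any finite numbers of voters and alternatives. Every strategy-proof function is, in a unique way, a signed sum of unilateral terms, duple terms, and terms of a third kind, transfers, which have no counterpart for strict orders. For the ex post efficient functions we obtain a representation that both characterizes and constructs them: they are the outcomes of monotone flows of probability through the sets of alternatives, corrected by transfers. It follows that all efficient strategy-proof functions are lotteries over deterministic strategy-proof ones exactly when there are at most three voters or only two alternatives.
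\end{abstract}

\section{Introduction}

This paper gives representation formulas for the strategy-proof random social choice functions
$$\phi:\cP\to\Delta(A)$$
in the following setting:
\begin{itemize}
\item $A$ is a finite set of $m\ge2$ alternatives, and $\Delta(A)$ is the set of lotteries on $A$;
\item the society is $V=\{1,\dots,n\}$ (for infinite societies see Remark \ref{infinite});
\item $\cP$ consists of all profiles $P=(P_v)_{v\in V}$ of weak orders on $A$;
\item the range of $\phi$ is unrestricted, and neither anonymity nor neutrality is assumed.
\end{itemize}

We abbreviate social choice function to scf, and regard a deterministic scf as a random scf with degenerate values. A random scf is {\it strategy-proof} if a truthful report maximizes a voter's expected utility for every utility function representing her order (Definition \ref{sp}). It is {\it efficient} (ex post) if it gives probability zero to every Pareto dominated alternative.

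For strict orders, the structure of these functions is classical.

\begin{theo}[{Gibbard \cite[Theorem 1 and Corollary 1]{G77}}]\label{gibbard}
Let $\phi$ be a strategy-proof random scf defined on the profiles of strict orders.
\begin{itemize}
\item[(i)] $\phi$ is a convex combination of strategy-proof random scfs, each of which is unilateral (it depends on one voter only) or duple (it always gives probability one to a fixed pair).
\item[(ii)] If $m\ge3$ and $\phi$ is efficient, then $\phi$ is a random dictatorship: a voter is drawn with fixed probabilities, and her best alternative is chosen.
\end{itemize}
\end{theo}

Much less is known when indifference is allowed. Among deterministic scfs, Larsson and Svensson \cite{LS} study the efficient ones and Barber\`a et al. \cite{BBM} characterize the two-valued ones. Basile, Rao and Bhaskara Rao \cite{BRR} give a formula for the functions with range $\{a,b\}$, and point to the lack of formulas for larger ranges. Their key device is to condition on the complete reports of the voters who are indifferent between $a$ and $b$. We borrow this idea of a {\it partial indifference profile} and use it for all sets of alternatives at once.

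For random scfs, the closest results are those of Hylland \cite{H} and Nandeibam \cite{N} (see also Dutta et al. \cite{DPS}), who allow cardinal reports. They show that, with three or more alternatives, a unanimous strategy-proof function is a weak random dictatorship: each voter is assured that a fixed share of the probability falls among her best alternatives. This necessary condition leaves open how the shares may be divided. The best known way of dividing them is {\it random serial dictatorship}, in which the voters, in random order, successively discard all but their best remaining alternatives. Brandl et al. \cite{BBS,BBEG} prove impossibility theorems under a stronger notion of efficiency. The recent generalization of Theorem \ref{gibbard} by Farace \cite{F} concerns domains of strict orders. We know of no earlier description of all strategy-proof random scfs on weak orders, or of all the efficient ones.

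We describe our results in four stages.

\medskip
{\sc Arbitrary functions.} Every strategy-proof random scf has a unique expansion in terms of three kinds (Theorem \ref{general}). The first two are unilateral and duple terms. Those acting on a set $T$ have coefficients that depend only on the reports of the voters indifferent on $T$. The third kind is new. A voter with order $a\sim b\succ c\sim d$ and a voter with order $a\sim c\succ b\sim d$ are not both indifferent on any pair. Yet both are indifferent between the lotteries $\frac12a+\frac12d$ and $\frac12b+\frac12c$. When they make these reports, a function may shift probability from one lottery to the other. We call such a shift a {\it transfer}.

At this level of generality the terms are signed, and a monotonicity requirement remains as a condition on their sum. For efficient functions we go further and state all the conditions in terms of the parameters.

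{\sc Efficient functions without transfers.} Place a unit of probability on the set $A$ and let it flow to smaller sets. At a set $T$ with at least three elements, the mass is shared among the voters who are not indifferent on $T$. Each of them moves her share to the set of her best elements of $T$. At a pair, the mass is divided by a monotone vote. The flow stops at the sets on which everybody is indifferent. The shares and votes at $T$ may depend on the reports of the voters indifferent on $T$, subject to one restriction: {\it nobody loses power at $T$ when one more voter becomes indifferent on $T$}.

{\sc All efficient functions.} Transfers may add mass at some sets and remove it at others. What the transfers involving a voter remove must be covered by the additional flow that her indifference releases. Our main result (Theorems \ref{construct} and \ref{structure}) is that this procedure yields all the efficient strategy-proof random scfs and no others, and that its parameters are unique.

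{\sc Lotteries over deterministic functions.} By Theorem \ref{gibbard} $(ii)$, on strict orders an efficient strategy-proof function is a lottery over deterministic strategy-proof ones. This property has been studied on other domains by Pycia and \"Unver \cite{PU}, and Gaurav et al. \cite{GPS} show that it fails for dichotomous preferences. On weak orders it holds exactly when $n\le3$ or $m=2$. If $n,m\ge4$, it fails even when negative coefficients are allowed (Corollary \ref{mixtures}).

\medskip
Section 2 collects the facts on strategy-proofness that we need. Section 3 proves the general expansion. Section 4 defines the flows and shows that they produce efficient strategy-proof functions. Section 5 states the converse and draws its consequences. The converse is proved in the Appendix.

\section{Strategy-proofness}

For $x\in\RR^A$ and $U\subseteq A$ we put $x(U)=\sum_{a\in U}x(a)$. The letters $T$ and $S$ denote nonempty subsets of $A$. The uniform lottery on $T$ is $e_T$, and $e_a=e_{\{a\}}$. A set $U$ {\it splits} $T$ if both $T\cap U$ and $T\setminus U$ are nonempty. We fix a linear order $<$ on $A$, used only for bookkeeping.

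Let $R$ be a weak order. Its indifference classes are called {\it classes}, and $\tp(R,T)$ is the set of its best elements in $T$. A set $U$ is an {\it upper set} of $R$ if $a\in U$ and $b\succsim_R a$ imply $b\in U$. The complement of an upper set is a {\it lower set}. An order is {\it tied} if it is not strict. For a profile $P$, we write $D_{ab}(P)$ for the set of voters who strictly prefer $a$ to $b$.

\begin{defin}\label{sp}
A random scf $\phi$ is {\bf strategy-proof} if $\phi(P)(U)\ge\phi(R,P_{-v})(U)$ for every profile $P$, voter $v$, weak order $R$ and upper set $U$ of $P_v$.
\end{defin}

A {\it partial profile} $\rho$ assigns a weak order $\rho_v$ to each voter in a set $\dom\rho\subseteq V$, which may be empty or all of $V$. We write $\pi\subseteq\rho$ if $\pi$ is a restriction of $\rho$. A partial profile is {\it tied} if all its orders are tied, and $P^*$ is the largest tied restriction of $P$. For pairs, the next notion is \cite[Definition 2.1]{BRR}.

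\begin{defin}
A {\bf partial $T$-indifference profile} is a partial profile in which every voter is indifferent among all the elements of $T$. The largest such restriction of $\rho$ is denoted by $\rho^T$.
\end{defin}

If $|T|\ge2$, every partial $T$-indifference profile is tied.

\begin{defin}
Write $b\succsim_\rho a$ if every voter in $\dom\rho$ weakly prefers $b$ to $a$. The {\bf blocks} of $\rho$ are the equivalence classes of this preorder. A set $T$ is {\bf $\rho$-closed} if $a\in T$ and $b\succsim_\rho a$ imply $b\in T$.
\end{defin}

Thus $\phi$ is efficient if and only if each $\phi(P)$ is carried by the closed blocks of $P$. The only block of the empty profile is $A$.

\begin{oss}\label{closed}{\rm The following facts are immediate from the definitions.
\begin{enumerate}
\item A $\rho$-closed set is a union of blocks of $\rho$ and contains a closed block. It is $\rho'$-closed for every $\rho'\supseteq\rho$.
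\item If $T$ is $P$-closed, so is $\tp(P_v,T)$.
\item Let $\pi$ be a partial $T$-indifference profile for which $T$ is not closed. Then some $b\notin T$ satisfies $b\succsim_\pi a$ for all $a\in T$. If there are other voters and they all rank $T$ below $A\setminus T$, then $b$ Pareto dominates every element of $T$.
\end{enumerate}}
\end{oss}

\begin{defin}
A map $f:\cP\to\RR^A$ is {\bf localized} if $f(P)(U)=f(R,P_{-v})(U)$ whenever $U$ is an upper set of both $P_v$ and $R$. It is {\bf responsive} if $f(R,P_{-v})(L)\ge f(P)(L)$ whenever $R$ arises from $P_v$ by dividing one class $C$ into two, with $L$ above $C\setminus L$.
\end{defin}

The word localized is Gibbard's. Part $(a)$ below is a form of the theorem of Mennle and Seuken \cite{MS}; we include the short proof.

\begin{prop}\label{local}
(a) A random scf is strategy-proof if and only if it is localized and responsive.

(b) The localized maps are the linear combinations of strategy-proof random scfs.
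\end{prop}

\dimo $(a)$ Strategy-proofness, applied in both directions, gives localization. Applied to the true order $R$ and the set of alternatives in or above $L$, it then gives responsiveness.

Conversely, fix the reports of the voters other than $v$, a set $U$, and any report of $v$. Divide each class $C$ of this report that is split by $U$, putting $C\cap U$ above $C\setminus U$. By localization, $C\cap U$ gets the same probability as if $C$ alone were divided. So the probability of $U$ does not fall. Next, whenever a class outside $U$ lies just above a class inside $U$, exchange the two. The other classes keep their probabilities. Comparing both orders with the one in which the two classes are merged, we see that the probability of $U$ again does not fall. After finitely many exchanges $U$ is an upper set. By localization, every order having $U$ as an upper set therefore maximizes the probability of $U$.

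$(b)$ Linear combinations of localized maps are localized. For the converse, let $\beta(P)$ be $\frac12e_A$ plus one half of the average of $e_{\tp(P_v,T)}$ over all voters $v$ and pairs $T$. Then $\beta$ is strategy-proof and has full support. The inequality of Definition \ref{sp} is strict for $\beta$ unless $U$ is also an upper set of $R$. If $f$ is localized, then $c=f(P)(A)$ is constant, and $\beta+\varepsilon(f-ce_A)$ is a strategy-proof random scf for small $\varepsilon>0$. Hence $f$ is a linear combination of this function, $\beta$ and $e_A$.
\eproof

We shall use Theorem \ref{gibbard} $(i)$ in the following form.

\begin{lem}\label{strict}
Let $f$ be localized, let $\rho$ be a partial profile, and let $Q$ range over the strict profiles of $H=V\setminus\dom\rho$.

(a) The map $g(Q)=f(\rho,Q)$ can be written as
\begin{equation}\label{strictform}
g(Q)=z+\sum_{|T|\ge3}\sum_{v\in H}w_v(T)\big(e_{\tp(Q_v,T)}-e_T\big)+\sum_{a<b}h_{ab}(D_{ab}(Q))(e_a-e_b),
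\end{equation}
with $z\in\RR^A$, real numbers $w_v(T)$, and real set functions $h_{ab}$ such that $h_{ab}(\emptyset)=0$.

(b) Suppose that a map of the form (\ref{strictform}) satisfies $g(Q)(U)=0$ for all $Q$. Then $z(U)=0$, and $w_v(T)$ and $h_{ab}$ vanish for all sets $T$ and pairs $\{a,b\}$ split by $U$. In particular, the coefficients in (\ref{strictform}) are unique.
\end{lem}

\dimo Both parts are trivial if $H$ is empty.

$(a)$ By Proposition \ref{local} $(b)$ and Theorem \ref{gibbard} $(i)$, we may assume that $g$ is strategy-proof and either duple or unilateral.

Let $g$ be duple on $\{a,b\}$. Exchanging two adjacent alternatives in an order affects only their two probabilities. Unless they are $a$ and $b$, one of these probabilities is always zero, so nothing changes. Hence $g$ depends only on $D_{ab}(Q)$, and it has the required form.

Let $g=g(Q_v)$ be unilateral. The probability of a set $L$ is the same for all orders having $L$ as a lower set. By M\"obius inversion it equals $\sum_{T\subseteq L}c(T)$ for suitable real numbers $c(T)$. Then $g(Q_v)=\sum_Tc(T)e_{\tp(Q_v,T)}$, since the two sides agree on every lower set of $Q_v$. The summands with $|T|\le2$ are absorbed in $z$ and the $h_{ab}$.

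$(b)$ Take $a\in U$, $b\notin U$ and $v\in H$, and fix the other orders. Let $v$ rank $a$ immediately below $b$, with exactly the set $X$ below both. Exchanging $a$ and $b$ changes $g(Q)(U)$ by
$$0=\gamma+\sum_{\emptyset\ne Y\subseteq X}w_v(Y\cup\{a,b\}),$$
where $\gamma$ comes from the term of the pair $\{a,b\}$ and does not depend on $X$. The choice $X=\emptyset$ gives $\gamma=0$. As $v$ and the other orders are arbitrary, the set function of this pair is constant, hence zero. Induction on $|X|$ gives $w_v(X\cup\{a,b\})=0$ for all nonempty $X$. The terms whose sets are not split by $U$ vanish on $U$, so $z(U)=0$. For uniqueness, apply this to the difference of two expansions and to every singleton $U$.
\eproof

\section{Unilateral terms, duple terms, and transfers}

For a tied partial profile $\rho$, let
$$Z(\rho)=\{z\in\RR^A:\ z(C)=0\mbox{ for every class $C$ of every }\rho_v\}.$$
These are the changes of lottery to which all voters in $\dom\rho$ are indifferent, whatever their utility functions. Note that $Z(\emptyset)=\RR^A$.

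\begin{defin}\label{expansion}
An {\bf expansion} of a map $f:\cP\to\RR^A$ is an identity
\begin{equation}\tag{$\bigstar$}
\begin{split}
f(P)={}&\sum_{|T|\ge3}\ \sum_{v\notin\dom P^T}w_v(T,P^T)\big(e_{\tp(P_v,T)}-e_T\big)\\
&+\sum_{a<b}h_{ab}\big(P^{\{a,b\}},D_{ab}(P)\big)(e_a-e_b)+\sum_{\rho\subseteq P^*}z_\rho ,
\end{split}
\end{equation}
whose parameters are:
\begin{itemize}
\item a real number $w_v(T,\pi)$ for each $T$ with $|T|\ge3$, each partial $T$-indifference profile $\pi$ and each $v\notin\dom\pi$;
\item a real function $h_{ab}(\pi,\cdot)$ on the subsets of $V\setminus\dom\pi$, zero at $\emptyset$, for each $a<b$ and each partial $\{a,b\}$-indifference profile $\pi$;
\item a vector $z_\rho\in Z(\rho)$ for each tied partial profile $\rho$.
\end{itemize}
\end{defin}

\begin{theo}\label{general}
A map has an expansion if and only if it is localized, and the expansion is then unique. Hence a random scf is strategy-proof if and only if it is responsive and of the form $(\bigstar)$.
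\end{theo}

\dimo {\sc A map with an expansion is localized.} Let voter $i$ switch between two orders that both have $U$ as an upper set. The terms attached to a set $T$ not split by $U$ vanish on $U$. If $U$ splits $T$, then $i$ is not indifferent on $T$ in either order, so $P^T$ does not change. Moreover, her best elements of $T$ lie in $U$ in both orders. So the terms attached to $T$, for $|T|\ge3$ as well as for $|T|=2$, keep their value on $U$. Finally, if the switch changes the truth of $\rho\subseteq P^*$, then one of the two orders is $\rho_i$, and $z_\rho(U)=0$.

{\sc Existence.} Let $f$ be localized, and suppose that it vanishes at all profiles with fewer than $k$ tied orders. For $k=0$ this is no restriction. Let $\rho$ be a tied partial profile with $k$ voters, and write $f(\rho,Q)$ in the form (\ref{strictform}).

Let $U$ be an upper set of some $\rho_i$. Replacing $\rho_i$ by a strict refinement and using localization, we get $f(\rho,Q)(U)=0$ for all strict $Q$. By Lemma \ref{strict} $(b)$, the vector $z$ lies in $Z(\rho)$. By the same lemma, the sets with nonzero coefficients are split by no such $U$, so all voters of $\rho$ are indifferent on them.

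We may therefore define a map $f_\rho$ by $(\bigstar)$, with $w_v(T,\rho)=w_v(T)$, $h_{ab}(\rho,\cdot)=h_{ab}$, $z_\rho=z$, and all other parameters zero. It agrees with $f$ when $P^*=\rho$ and vanishes unless $\rho\subseteq P^*$. Subtracting all these $f_\rho$ from $f$ leaves a localized map that vanishes at all profiles with at most $k$ tied orders. After the step $k=n$ nothing is left.

{\sc Uniqueness.} Suppose that the zero map has an expansion with a nonzero parameter. Let $\rho$ be a minimal partial profile carrying such a parameter. At the profiles with $P^*=\rho$ only the parameters of $\rho$ contribute to $(\bigstar)$. They all vanish by Lemma \ref{strict} $(b)$, a contradiction.

The last assertion follows from Proposition \ref{local} $(a)$.
\eproof

\begin{oss}\label{support}{\rm No term of $(\bigstar)$ is superfluous, by Proposition \ref{local} $(b)$. Also, if all values of $f$ vanish outside a set $T_0$, then so does every term of its expansion. To see this, apply Lemma \ref{strict} $(b)$ with $U=\{a\}$, $a\notin T_0$, at each step of the construction.}
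\end{oss}

A vector $z_\rho$ may merely move probability inside the blocks of $\rho$, as a tie-breaking rule does. We say that a localized map is {\it without transfers} if $z_\rho(B)=0$ for every nonempty tied $\rho$ and every block $B$ of $\rho$. Transfers are exactly what deterministic functions cannot produce.

\begin{prop}\label{span}
A localized map is a linear combination of deterministic strategy-proof scfs if and only if it is without transfers.
\end{prop}

\dimo We show by induction on the number of voters that a deterministic strategy-proof $f$ is without transfers. With no voters it is constant, and there is nothing to prove. Let $T$ be its range.

Suppose $T\subseteq\{a,b\}$ and $\rho\ne\emptyset$. By Remark \ref{support}, $z_\rho$ is a multiple of $e_a-e_b$. As $z_\rho\in Z(\rho)$, either it is zero or $a$ and $b$ lie in one block. In both cases it vanishes on every block.

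Suppose $|T|\ge3$. By the Gibbard--Satterthwaite theorem \cite{G73,S}, there is a voter $i$ such that $f$ always chooses in $\tp(P_i,T)$. Thus
$$f(P)=e_{\tp(P_i,T)}+\sum_R\one[P_i=R]\,g_R(P_{-i}),\qquad g_R=f(R,\cdot)-e_{\tp(R,T)}.$$
The first summand is a constant plus unilateral terms. The map $g_R$ is zero if $R$ is strict. Otherwise it has total mass zero, it is without transfers by induction, and all its terms are supported in $\tp(R,T)$, hence in one class of $R$. The expansion of $\one[P_i=R]\,g_R$ is obtained by adding the report $R$ of voter $i$ to every partial profile in the expansion of $g_R$. The new blocks are the intersections of the old ones with the classes of $R$, so the vectors $z_\rho$ vanish on them. Hence $f$ is without transfers.

For the converse, let $\cD(T,H)$ be the span of the differences of deterministic strategy-proof scfs that choose in $T$ and depend only on the voters in $H$. Let $i\notin H$, and let $R$ be indifferent on $T$. Given such an scf, apply it when $P_i=R$, and choose the first element of $\tp(P_i,T)$ otherwise. The result is again strategy-proof. So $g\in\cD(T,H)$ implies $\one[P_i=R]\,g\in\cD(T,H\cup\{i\})$. Subtracting these products from $g$ for all such $R$, we may also multiply by the indicator that $i$ is not indifferent on $T$.

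Now start from the maps
$$e_{\tp(P_v,T)}-e_T,\qquad \one[D\subseteq D_{ab}(P)](e_a-e_b),\qquad e_a-e_b,$$
which lie in $\cD(T,\{v\})$, $\cD(\{a,b\},D)$ and $\cD(\{a,b\},\emptyset)$ respectively. For the first, average the dictatorships of $v$ on $T$ over all tie-breaking orders. Multiplying by indicators and taking linear combinations, we obtain every unilateral term and every duple term of $(\bigstar)$. We also obtain $\one[\rho\subseteq P](e_a-e_b)$ whenever $a$ and $b$ lie in one block of $\rho$. Together with the constants, these span the maps without transfers.
\eproof

\section{Constructing efficient strategy-proof functions}

We now define the flows described in the Introduction. The number $W(T,S,\pi,D)$ below is the mass that the coalition $D$ can move from $T$ to $S$ when the voters indifferent on $T$ report $\pi$.

\begin{defin}\label{powers}
A {\bf system of powers} $W$ gives a number $W(T,S,\pi,D)\ge0$ for all $S\subsetneq T$, all partial $T$-indifference profiles $\pi$ and all $D\subseteq V\setminus\dom\pi$, in such a way that:
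\begin{itemize}
\item[(W1)] $W(T,S,\pi,\emptyset)=0$, and for $|T|\ge3$ there are weights $w_v(T,\pi)$ with
$$W(T,S,\pi,D)=\sum_{v\in D}w_v(T,\pi);$$
\item[(W2)] $W(T,S,\pi,D)\le W(T,S,\pi',D')$ whenever $\pi\subseteq\pi'$, $D\subseteq D'$ and both sides are defined.
\end{itemize}
A {\bf system of transfers} $\tau$ gives, for each tied partial profile $\rho$, a real function $\tau_\rho$ on the nonempty subsets of $A$, in such a way that:
\begin{itemize}
\item[(T1)] $\tau_\rho(T)=0$ unless $T$ is a closed block of $\rho$, and $\tau_\emptyset(A)=1$;
\item[(T2)] $\sum_{T\subseteq C}\tau_\rho(T)=0$ for every class $C$ of every $\rho_v$.
\end{itemize}
\end{defin}

Given a profile $P$ and sets $S\subsetneq T$, let $D(T,S;P)=\{v:\tp(P_v,T)=S\}$. The {\it flow} from $T$ to $S$ and the {\it mass} reaching $T$ are
$$F(T,S;P)=W\big(T,S,P^T,D(T,S;P)\big),\qquad
M(T;P)=\sum_{\rho\subseteq P^*}\tau_\rho(T)+\sum_{T'\supsetneq T}F(T',T;P).$$
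No flow leaves a set on which all voters are indifferent. The part of the flow that is due to the report of voter $i$ is
$$G_i(T,S;P)=F(T,S;P)-W\big(T,S,(P_{-i})^T,D(T,S;P)\setminus\{i\}\big).$$
By (W2), $0\le G_i\le F$. For a subset $L$ of a class $C$ of $P_i$, put
$$\Gamma_i(L;P)=\sum_{\substack{\rho\subseteq P^*\\ i\in\dom\rho}}\ \sum_{T\subseteq L}\tau_\rho(T)\ +\sum_{\substack{T\subseteq C\\ T\not\subseteq L}}\ \sum_{S\subseteq T\cap L}G_i(T,S;P).$$
The first sum is what the transfers involving $i$ add to $L$. The second is what her indifference lets flow into $L$.

\begin{defin}\label{system}
The pair $(W,\tau)$ is a {\bf delegation system} if, at every profile $P$, it satisfies the balance and cover conditions:
\begin{itemize}
\item[(B)] $\sum_{S\subsetneq T}F(T,S;P)=M(T;P)$, unless all voters are indifferent on $T$;
\item[(C)] $\Gamma_i(L;P)\ge0$ for every voter $i$ and every subset $L$ of a class of $P_i$.
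\end{itemize}
A random scf $\phi$ is {\bf generated} by the system if
\begin{equation}\tag{$\bigstar\bigstar$}
\phi(P)(B)=M(B;P)\qquad\mbox{for every profile $P$ and every block $B$ of $P$.}
\end{equation}
\end{defin}

The distribution inside a block of $P$, where all voters are indifferent, is left free.

\begin{oss}\label{mass}{\rm
Let $|T|\ge2$. Every voter who enters the definition of $M(T;P)$ is indifferent on $T$. So this number depends only on $\pi=P^T$, and we also write it $M(T,\pi)$. For $\dom\pi\ne V$, condition (B) says that the weights $w_v(T,\pi)$ add up to $M(T,\pi)$. If $T$ is a pair, it says the same of the powers of two opposing coalitions that partition $V\setminus\dom\pi$.

Suppose that there are no transfers, that is, $\tau_\rho=0$ for all $\rho\ne\emptyset$. Then (C) holds automatically. Moreover $M(T,\pi)$ is nondecreasing in $\pi$, by (W2) for the proper supersets of $T$.}
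\end{oss}

\begin{ex}\label{shares}{\rm
For each nonempty $H\subseteq V$, choose a probability vector $(s_v(H))_{v\in H}$, so that $s_v(H')\ge s_v(H)$ whenever $v\in H'\subseteq H$. This is the regularity condition of random choice theory \cite{BM}. Take no transfers and define, by decreasing $|T|$,
$$W(T,S,\pi,D)=M(T,\pi)\sum_{v\in D}s_v(V\setminus\dom\pi).$$
By Remark \ref{mass} this is a delegation system. Equal shares give random serial dictatorship. Another choice is to let the first $\min(k,|H|)$ members of $H$ share equally. We denote by $\phi_k$ a function generated by this second system.}
\end{ex}

\begin{ex}\label{transfer}{\rm
Let $n,m\ge4$, and let $\rho$ be the following partial profile, with any further alternatives ranked strictly at the bottom:
$$\begin{array}{|c|c|c|c|}\hline
\mbox{voter 1}&\mbox{voter 2}&\mbox{voter 3}&\mbox{voter 4}\\ \hline
a\sim b\succ c\sim d& c\sim d\succ a\sim b& a\sim c\succ b\sim d& b\sim d\succ a\sim c\\ \hline
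\end{array}$$
The four singletons are closed blocks of $\rho$. Add to the system of random serial dictatorship the transfer $\tau_\rho$ equal to $n^{-3}$ at $\{a\}$ and $\{d\}$, and to $-n^{-3}$ at $\{b\}$ and $\{c\}$. Conditions (T1), (T2) and (B) hold.

Condition (C) needs checking only when $\rho\subseteq P$, $i\le4$, and $L$ is one element of a two-element class $C$ of $P_i$. Let $\ell$ voters be non-indifferent on $C$. At least one of them prefers the element of $L$. Also $M(C;P)\ge1/n$, because $C$ is the best class of some voter. Since $M(C,\cdot)$ is nondecreasing,
$$G_i(C,L;P)\ge M(C;P)\Big(\frac1\ell-\frac1{\ell+1}\Big)\ge n^{-3}.$$
So (C) holds, and we have a delegation system with a nonzero transfer.}
\end{ex}

The next lemma describes a system as it is seen by one voter.

\begin{lem}\label{account}
Let $(W,\tau)$ satisfy (B), but not necessarily (C).

(a) $M(T;P)=0$ unless $T$ is $P$-closed, and $F(T,S;P)=0$ unless both $T$ and $S$ are $P$-closed. For $|T|\ge2$, $M(T,\pi)=0$ unless $T$ is $\pi$-closed.

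(b) Fix $i$ and $P_{-i}$. There are numbers $r(T)$, nonnegative for $|T|\ge2$, such that for every $P_i$ and every subset $L$ of a class of $P_i$,
\begin{equation}\label{key}
\sum_{B\subseteq L}M(B;P)=\sum_{T:\ \tp(P_i,T)\subseteq L}r(T)+\Gamma_i(L;P),
\end{equation}
where $B$ ranges over the blocks of $P$. If $L$ is a whole class, then $\Gamma_i(L;P)=0$.
\end{lem}

\dimo $(a)$ We use downward induction on $|T|$. If $\tau_\rho(T)\ne0$ for some $\rho\subseteq P^*$, then $T$ is $\rho$-closed, hence $P$-closed. If $F(T',T;P)>0$, then $T=\tp(P_v,T')$ for some $v$, and $M(T';P)>0$ by (B). So $T'$ is closed by induction, and $T$ is closed by Remark \ref{closed}. The last assertion follows by completing $\pi$ as in point 3 of that remark.

$(b)$ We omit $P$ from the notation. Put $N(T)=M(T)-\sum_SF(T,S)$. By (B) and $(a)$, $N(T)$ equals $M(T)$ if $T$ is a block of $P$, and is zero otherwise. Let $t(T)$ be the sum of $\tau_\rho(T)$ over the $\rho\subseteq P^*$ with $i\in\dom\rho$. Define $r(T)$ by
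\begin{equation}\label{net}
N(T)=r(T)+t(T)+\sum_{T'\supsetneq T}G_i(T',T)-\sum_{S\subsetneq T}G_i(T,S).
\end{equation}
Then $r(T)$ involves only $F-G_i$ and the $\tau_\rho$ with $i\notin\dom\rho$, so it does not depend on $P_i$.

Suppose that $i$ is not indifferent on $T$. Then $G_i(T,S)=0$ for $S\ne\tp(P_i,T)$. The same applies to the supersets $T'$ of $T$, so $G_i(T',T)=0$. Also $N(T)=t(T)=0$. Hence (\ref{net}) gives
$$r(T)=G_i\big(T,\tp(P_i,T)\big)\ge0.$$
Taking $P_i$ strict, we obtain $r(T)\ge0$ whenever $|T|\ge2$.

Now sum (\ref{net}) over all $T\subseteq L$. The terms $G_i(T,S)$ with $T\subseteq L$ cancel, and those with $T\not\subseteq L$ and $S\subseteq L$ remain. Among the latter, those with $i$ indifferent on $T$ form, together with $\sum_{T\subseteq L}t(T)$, the number $\Gamma_i(L;P)$. The others contribute $r(T)$ exactly when $\tp(P_i,T)\subseteq L$. This proves (\ref{key}). If $L$ is a class, the first sum in $\Gamma_i$ vanishes by (T2), and the second is empty.
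\eproof

\begin{theo}\label{construct}
Every delegation system generates at least one random scf, and every random scf it generates is efficient and strategy-proof.
\end{theo}

\dimo Summing $N(T)$ over all $T$ cancels the flows. Thus the masses of the blocks of $P$ add up to $\sum_{\rho\subseteq P^*}\sum_T\tau_\rho(T)$, which is $1$ by (T1) and (T2).

We show that these masses are nonnegative, by induction on the number of tied orders. If there are none, the mass of a block is a sum of flows. Otherwise let $P_i$ be tied, and take the numbers $r(T)$ of Lemma \ref{account}. Given $a\in A$, replace $P_i$ by a strict order with $a$ last, and call the new profile $P'$. By (\ref{key}) and the induction hypothesis, $r(\{a\})=M(\{a\};P')\ge0$. So all the $r(T)$ are nonnegative. Now (\ref{key}) and (C), with $L$ a block of $P$, give $M(L;P)\ge0$.

Hence some random scf $\phi$ satisfies $(\bigstar\bigstar)$. Any such $\phi$ is efficient by Lemma \ref{account} $(a)$.

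Fix $i$, $P_{-i}$ and an arbitrary set $L\subseteq A$. Apply (\ref{key}) and (C) to the intersection of $L$ with each class of $P_i$, and add. We obtain
$$\phi(P)(L)\ \ge\sum_{T:\ \tp(P_i,T)\subseteq L}r(T)\ \ge\ \sum_{T\subseteq L}r(T).$$
The last sum does not depend on $P_i$, and both inequalities are equalities when $L$ is a lower set of $P_i$. So a truthful report minimizes the probability of each of the voter's lower sets. This is strategy-proofness.
\eproof

\section{The structure theorem}

The powers can be read off a function at suitable profiles. Let $|T|\ge2$, and let $\pi$ be a partial $T$-indifference profile with $\dom\pi\ne V$. A {\it test profile} for $(T,\pi)$ extends $\pi$ by giving each remaining voter a strict order that lists first $A\setminus T$, in the order $<$, and then $T$, in any order.

\begin{theo}\label{structure}
Every efficient strategy-proof random scf $\phi$ is generated by exactly one delegation system $(W,\tau)$. This system is found as follows.
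\begin{itemize}
\item[(i)] $W(T,\{a\},\pi,D)=\phi(P)(a)$, where $P$ is any test profile for $(T,\pi)$ such that $D(T,\{a\};P)=D$.
\item[(ii)] $\tau_\rho(B)=z_\rho(B)$ for every block $B$ of $\rho$, where $z_\rho$ is taken from the expansion $(\bigstar)$ of $\phi$.
\end{itemize}
In particular, the system depends affinely on $\phi$.
\end{theo}

The proof is in the Appendix.

\begin{oss}{\rm If $\phi$ is anonymous, $(i)$ shows that the non-indifferent voters share equally the mass reaching any set with at least three elements. So an anonymous efficient strategy-proof function can depart from random serial dictatorship in only three ways: by the votes on pairs, by transfers, and by the choice inside blocks. For the corresponding uniqueness question in the assignment of objects, see \cite{BH} and the references there.}
\end{oss}

\begin{corol}\label{mixtures}
Let $\cal E$ be the set of efficient strategy-proof random scfs.
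\begin{itemize}
\item[(i)] Every member of $\cal E$ is a convex combination of deterministic strategy-proof scfs if and only if $n\le3$ or $m=2$.
\item[(ii)] Every member of $\cal E$ is a linear combination of deterministic strategy-proof scfs if and only if $n\le3$ or $m\le3$.
\item[(iii)] If $m\ge3$ and $n\ge k+2$, some extreme point of $\cal E$ coincides on strict profiles with the uniform random dictatorship of $k$ voters.
\end{itemize}
\end{corol}

By $(iii)$, already with three alternatives, every rational number in $[0,1]$ is a probability assigned by some extreme point, for a suitable $n$.

\medskip
\dimo {\sc Proof of $(iii)$.} Write the function $\phi_k$ of Example \ref{shares} as a convex combination of strategy-proof functions, and let $\psi$ be a component with positive coefficient. Then $\psi$ is efficient. Let $w_v(I)$ be its weight at $A$ when exactly the voters in $I$ are indifferent on $A$. These weights add up to one for $I\ne V$.

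The weights depend affinely on the function. So every inequality $w_v(I)\ge0$ or $w_v(I)\le w_v(I')$, with $I\subseteq I'$, that is an equality for $\phi_k$ is an equality for $\psi$. For $|I|\le2$, the weights of $\phi_k$ are $1/k$ for the first $k$ voters outside $I$, and zero for the others. Hence $w_v(\emptyset)=0$ for $v>k$. For $i\le k$ we have $w_v(\{i\})=w_v(\emptyset)$ whenever $v\ne i,k+1$, and therefore $w_{k+1}(\{i\})=w_i(\emptyset)$. For distinct $i,j\le k$ it follows that
$$w_i(\emptyset)=w_{k+1}(\{i\})=w_{k+1}(\{i,j\})=w_{k+1}(\{j\})=w_j(\emptyset).$$
So on strict profiles $\psi$ is the uniform random dictatorship of voters $1,\dots,k$. Taking the components to be extreme points of the polytope $\cal E$ proves $(iii)$.

{\sc Necessity in $(i)$ and $(ii)$.} If $n\ge4$ and $m\ge3$, we have just seen that no component of $\phi_2$ is deterministic. If $n,m\ge4$, a function generated by Example \ref{transfer} is not a linear combination of deterministic strategy-proof scfs, by Theorem \ref{structure} $(ii)$ and Proposition \ref{span}.

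{\sc Few alternatives.} Let $A=\{a,b\}$. By the usual threshold argument (compare \cite{PS}), $\phi$ is the average over $t\in(0,1)$ of the strategy-proof scfs that choose $a$ exactly when $\phi(P)(a)>t$.

Let $m=3$, let $\rho\neq\emptyset$ be tied, and let $z\in Z(\rho)$. If two different singletons occur as classes in $\rho$, then $z=0$. Otherwise the blocks of $\rho$ are the classes of one voter. In both cases $z$ vanishes on the blocks, and Proposition \ref{span} applies.

{\sc For $n\le3$ there are no transfers.} If $\rho$ has one or two voters, each class of either voter contains at most one closed block. So $\tau_\rho=0$ by (T2).

Let $n=3$, let $\rho=P$ be a tied profile, and suppose that $\tau_P(B)<0$. By (T2), $B$ is not the only closed block. So for some voter $i$ it lies in a class $C$ that is not her best. Let $L$ be obtained from $C$ by deleting the closed blocks other than $B$. The first sum in $\Gamma_i(L;P)$ is $\tau_P(B)<0$. By (C), there are $T\subseteq C$ and $S\subseteq L$ with $T\not\subseteq L$ and $F(T,S;P)>0$.

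Both $T$ and $S$ are closed. Hence $S$ contains $B$, and $T$ contains a second closed block $B'$. Neither block dominates the other, so the two voters other than $i$ rank them strictly and oppositely. Thus $P^T$ consists of $P_i$ alone. By (B) and Lemma \ref{account} $(a)$, $T$ is an upper set of $P_i$. This contradicts $T\subseteq C$.

{\sc The decomposition for $n\le3$ and $m\ge3$.} We first write $W$ as an average of integer-valued systems. For $n=1$ it is already one. Otherwise, put $\lambda_i=w_i(A,\emptyset)$. If $\pi$ consists of one report $R$ of voter $i$, the only set with at least two elements that can have mass is $T=\tp(R,A)$. Conditions (B) and (W2) leave the following possibilities:
\begin{itemize}
\item if $T=A$, then $(w_v(A,\pi)-\lambda_v)_{v\ne i}$ is $\lambda_i$ times a probability vector;
\item if $T\ne A$ and $|T|\ge3$, then $(w_v(T,\pi))_{v\ne i}$ is $\lambda_i$ times a probability vector;
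\item if $T=\{a,b\}$, then $W(T,\{a\},\pi,\cdot)$ is $\lambda_i$ times a nondecreasing set function running from $0$ to $1$, and it determines $W(T,\{b\},\pi,\cdot)$.
\end{itemize}
Each of these probability vectors and set functions is an average of $0$--$1$ valued ones of the same kind; for the set functions, take level sets. Draw $i$ with probability $\lambda_i$ and replace $\lambda$ by the $i$-th unit vector. Then replace the object attached to each report of $i$ by a random $0$--$1$ valued one with the same mean.

If $n=3$ and $\pi$ has two voters, (B) forces the power of the third voter to be $M(T,\pi)$. These remaining powers are computed by decreasing $|T|$. They are integers, they depend affinely on the powers already chosen, and they satisfy (W2) because $M(T,\cdot)$ is nondecreasing. We have obtained a random integer-valued delegation system without transfers whose mean is $W$.

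At each profile $P$, such a system gives mass one to a single block $B$. Choose $a\in B$ with probability $\phi(P)(a)/\phi(P)(B)$, independently for different profiles. The resulting deterministic scf is strategy-proof by Theorem \ref{construct}, and its mean is $\phi$.
\eproof

\begin{oss}\label{infinite}{\rm
Let $V$ be an arbitrary set, as in \cite{BRR}, and keep $A$ finite. Call $\phi$ strategy-proof if no coalition whose members have the same order can raise the probability of one of its upper sets. Each finite partition of $V$ defines a finite society whose voters are the cells, and any two profiles are constant on the cells of some finite partition. Changing reports one cell at a time, we see that $\phi$ is efficient and strategy-proof if and only if its restriction to each of these societies is generated by a delegation system. By Theorem \ref{structure} $(i)$, the powers do not depend on the partition. For $|T|\ge3$ they are therefore finitely additive measures on $V\setminus\dom\pi$.}
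\end{oss}

\section{Appendix: the proof of Theorem \ref{structure}}

Let $\phi$ be efficient and strategy-proof, and let $w$, $h$, $z$ be the parameters of its expansion $(\bigstar)$.

\medskip
{\sc Step 1: the powers.} Let $|T|\ge2$, and let $\pi$ be a partial $T$-indifference profile with $H=V\setminus\dom\pi\ne\emptyset$. A test profile for $(T,\pi)$ is specified by a profile $Q$ of strict orders on $T$ for the voters in $H$. Let $g(Q)\in\RR^T$ be the restriction to $T$ of the value of $\phi$ at this test profile. By localization, its total mass $\mu(T,\pi)$ does not depend on $Q$. If this mass is positive, then $g/\mu(T,\pi)$ is an efficient strategy-proof random scf for the alternatives $T$ and the society $H$.

The only terms of $(\bigstar)$ that vary with $Q$ are those attached to subsets of $T$, and their partial indifference profile is $\pi$. So $g$ has the form (\ref{strictform}) on $T$, with coefficients $w_v(\cdot,\pi)$ and $h_{ab}(\pi,\cdot)$.

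If $|T|\ge3$, Theorem \ref{gibbard} $(ii)$ gives $g(Q)=\sum_{v\in H}\lambda_ve_{\tp(Q_v,T)}$ with $\lambda_v\ge0$. This also holds if the mass is zero. By the uniqueness in Lemma \ref{strict}, $\lambda_v=w_v(T,\pi)$. We define $W(T,S,\pi,D)=\sum_{v\in D}w_v(T,\pi)$.

If $T=\{a,b\}$ with $a<b$, then $g(Q)(a)$ is $h_{ab}(\pi,D_{ab}(Q))$ plus a constant. The constant is zero, since $a$ is dominated when $D_{ab}(Q)=\emptyset$. We define
$$W(T,\{a\},\pi,D)=h_{ab}(\pi,D),\qquad W(T,\{b\},\pi,D)=\mu(T,\pi)-h_{ab}(\pi,H\setminus D).$$
When $\dom\pi=V$, we set $\mu(T,\pi)=0$ and $W(T,S,\pi,\emptyset)=0$.

In all cases formula $(i)$ of the theorem holds, $W$ is nonnegative, and (W1) holds. By efficiency and point 3 of Remark \ref{closed}, the powers at $(T,\pi)$ vanish unless $T$ is $\pi$-closed. By points 1 and 2 of that remark,
\begin{equation}\label{flowclosed}
F(T,S;P)=0\quad\mbox{unless $T$ and $S$ are $P$-closed.}
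\end{equation}

\medskip
{\sc Step 2: monotonicity.} By (W1) it suffices to prove (W2) for $S=\{a\}$, and we may add one voter $i\in H\setminus D$ at a time. Take a test profile with $D(T,\{a\};P)=D$ in which $i$ ranks $a$ last. The probability of $a$ is $W(T,\{a\},\pi,D)$. By strategy-proofness, no other report of $i$ makes it smaller.

If $i$ moves $a$ to the top of $T$, the probability becomes $W(T,\{a\},\pi,D\cup\{i\})$. Suppose instead that she reports an order indifferent on $T$, which extends $\pi$ to $\pi'$. If $H\ne\{i\}$, we have a test profile for $(T,\pi')$, and the probability becomes $W(T,\{a\},\pi',D)$. If $H=\{i\}$, then $D=\emptyset$ and there is nothing to prove. So (W2) holds.

\medskip
{\sc Step 3: the part not explained by the flow.} Consider the vector $\sum_SF(T,S;P)(e_S-e_T)$. If $|T|\ge3$, it is the part of $(\bigstar)$ attached to $T$. If $T=\{a,b\}$ with $a<b$, it is that part minus $\frac12\mu(T,P^T)(e_a-e_b)$. Therefore
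\begin{equation}\label{rest}
\phi(P)-\sum_{S\subsetneq T}F(T,S;P)(e_S-e_T)=y(P^*),
\end{equation}
where the sum is over both $S$ and $T$, and
$$y(\rho)=\sum_{\rho'\subseteq\rho}z_{\rho'}+\frac12\sum_{a<b}\mu\big(\{a,b\},\rho^{\{a,b\}}\big)(e_a-e_b).$$

Let $N(T;P)$ be $\phi(P)(T)$ if $T$ is a block of $P$, and zero otherwise. Define
$$\sigma(T;P)=N(T;P)+\sum_{S\subsetneq T}F(T,S;P)-\sum_{T'\supsetneq T}F(T',T;P).$$
This is the mass that must be added at $T$ for the flow to produce $\phi(P)$. It has four properties.

\begin{itemize}
\item[($\sigma$1)] {\it $\sigma(T;P)=0$ unless $T$ is $P$-closed.} This follows from efficiency and (\ref{flowclosed}).
\item[($\sigma$2)] {\it If $U$ is a union of blocks of $P$, then $\sum_T\sigma(T;P)\,e_T(U)=y(P^*)(U)$.} Indeed, $\sum_TN(T;P)\,e_T(U)=\phi(P)(U)$, and (\ref{rest}) applies.
\item[($\sigma$3)] {\it For $|T|\ge2$, $\sigma(T;P)$ depends only on $P^T$.} This is trivial if $P^T=P$. Otherwise $N(T;P)=0$, the outflow is $\mu(T,P^T)$, and the inflow involves only voters indifferent on $T$.
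\item[($\sigma$4)] {\it For every $T$, $\sigma(T;P)$ depends only on $P^*$.} For $|T|\ge2$ this follows from ($\sigma$3). For $T=\{a\}$ it is trivial if $P^*=P$. Otherwise the blocks of $P$ are singletons, and it follows from ($\sigma$2) with $U=\{a\}$ and from ($\sigma$3).
\end{itemize}

\medskip
{\sc Step 4: the transfers.} By ($\sigma$4) we may write $\sigma(T;\rho)$ for a tied partial profile $\rho$. Define
$$\tau_\rho(T)=\sum_{\rho'\subseteq\rho}(-1)^{|\dom\rho|-|\dom\rho'|}\,\sigma(T;\rho'),
\qquad\mbox{so that}\qquad \sigma(T;P)=\sum_{\rho\subseteq P^*}\tau_\rho(T).$$
If some voter of $\rho$ is not indifferent on $T$, the terms defining $\tau_\rho(T)$ cancel in pairs, by ($\sigma$3). Suppose that all are indifferent on $T$, but $T$ is not $\rho$-closed. Then it is not $\rho'$-closed for any $\rho'\subseteq\rho$. Complete $\rho'$ by strict orders with $T$ at the bottom. By Remark \ref{closed} and ($\sigma$1), $\sigma(T;\rho')=0$. So $\tau_\rho$ vanishes outside the closed blocks of $\rho$.

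Let $B$ be a block of $\rho$, and let $P^*=\rho'\subseteq\rho$. Either $P=\rho$, or $P$ contains a strict order. In both cases $B$ is a union of blocks of $P$. So we may take the alternating sum over $\rho'$ of the identities ($\sigma$2) with $U=B$.

On the left we get $\sum_T\tau_\rho(T)\,e_T(B)=\tau_\rho(B)$. On the right, the first part of $y$ gives $z_\rho(B)$. A pair not split by $B$ contributes nothing. If $B$ splits a pair, some voter of $\rho$ is not indifferent on it, and its contributions cancel in pairs. Hence $\tau_\rho(B)=z_\rho(B)$, which is formula $(ii)$.

Since $z_\rho\in Z(\rho)$, this gives (T2). It also gives $\tau_\emptyset(A)=z_\emptyset(A)=1$, because all other terms of $(\bigstar)$ have total mass zero. So (T1) holds. Finally, the definition of $\sigma$ now reads
$$M(T;P)=N(T;P)+\sum_{S\subsetneq T}F(T,S;P),$$
which yields both (B) and $(\bigstar\bigstar)$.

\medskip
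{\sc Step 5: the cover condition.} Let $L$ be a subset of a class $C$ of $P_i$. All the sets that contribute to $\Gamma_i(L;P)$ are $P$-closed, hence unions of blocks of $P$. So $\Gamma_i(L;P)$ does not change if $L$ is replaced by the union of the blocks it contains. We assume that $L$ is such a union.

Let $R$ be a strict refinement of $P_i$ that ranks $L$ below $C\setminus L$, and put $P'=(R,P_{-i})$. Then $\tp(R,T)\subseteq L$ if and only if $\tp(P_i,T)\subseteq L$. Apply (\ref{key}) at $P$ to the set $L$, and at $P'$ to each class $\{a\}$ with $a\in L$. Subtracting, we find
$$\Gamma_i(L;P)=\phi(P)(L)-\phi(P')(L).$$
Let $E$ be the set of alternatives below $C$. It is a lower set of both orders, so $\phi(P)(E)=\phi(P')(E)$. The set $E\cup L$ is a lower set of $R$, so $\phi(P')(E\cup L)\le\phi(P)(E\cup L)$. Hence $\Gamma_i(L;P)\ge0$. Thus $(W,\tau)$ is a delegation system that generates $\phi$.

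\medskip
{\sc Step 6: uniqueness.} Let now $(W,\tau)$ be any delegation system generating $\phi$. Let $P$ be a test profile for $(T,\pi)$, and let $a\in T$. The blocks of $P$ are singletons, so $\phi(P)(a)=M(\{a\};P)$. No transfer contributes to this mass, since $\{a\}$ is not a block of any $\rho\subseteq P^*=\pi$.

Suppose that $F(T',\{a\};P)>0$. By (B) and Lemma \ref{account} $(a)$, $T'$ is closed for $P^{T'}\subseteq\pi$. So it is $\pi$-closed and, as it contains $a$, it contains $T$. If $T'\ne T$, no voter has $\tp(P_v,T')=\{a\}$: those in $\dom\pi$ are indifferent on $T$, and the others prefer the elements of $T'\setminus T$. Hence $T'=T$, and $\phi(P)(a)=F(T,\{a\};P)$.

So formula $(i)$ holds for this system too, and by (W1) it determines $W$ and $F$. The mass $M(T;P)$ is then determined: by (B) if some voter is not indifferent on $T$, by $(\bigstar\bigstar)$ if $T$ is a block, and by Lemma \ref{account} $(a)$ in the remaining case. Therefore the sums $\sum_{\rho\subseteq P^*}\tau_\rho(T)$ are determined, and M\"obius inversion determines $\tau$.
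\eproof

\end{document}
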